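\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\calL}{\mathcal L}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Mp}{\overline M_p}
\newcommand{\Mo}{\overline M_1}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title{Fiber Rotations and Signatures of Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05, 57R20, 58D05}

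\begin{abstract}
Let $\Mp$ be the circle bundle with Euler class $p[\omega]$ over a compact
integral K\"ahler surface $(M,\omega)$. We give a short proof that for
$|p|\gg0$, rotating the fibers defines an element of infinite order in
$\pi_1(\Diff(\Mp))$. This is the main theorem of Maeda, Rosenberg and
Torres-Ardila \cite{MRT} in its original form, which they later replaced by the
weaker statement for isometry groups. The proof applies the signature theorem
to a branched cover of $8$-manifolds. We also show that the order is finite only
for the bundles $S^5$ and $\RP^5$ over $\CP^2$.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Circle bundles, diffeomorphism groups, branched covers,
signature theorem

\section{Introduction}

A principal circle bundle carries a natural loop of diffeomorphisms, which turns
every fiber once around. The main theorem of \cite{MRT} (Thm.~3.10 there) states
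that for the bundle $\Mp$ with Euler class $p[\omega]$ over a compact integral
K\"ahler surface $(M,\omega)$, this loop has infinite order in
$\pi_1(\Diff(\Mp))$ once $|p|$ is large. In this paper, we deduce that statement
from the Hirzebruch signature theorem. The argument uses no loop spaces,
pseudodifferential operators or curvature. It works over any closed oriented
$4$-manifold, with any integral class $w$ in place of $[\omega]$, provided
\[
|p|\geq 2\quad\text{and}\quad (p^2+1)\int_M w^2\neq 5\,\sigma(M),
\]
where $\sigma$ denotes the signature.

The proof in \cite{MRT} integrates a Wodzicki-Chern-Simons form over a cycle in
the loop space of $\Mp$. This form need not be closed, and in \cite{MRTc} the
authors replaced $\Diff(\Mp)$ in their theorem by the isometry group of a
specific metric. Egi, Maeda and Rosenberg \cite{EMR} extended the isometry
statement to symplectic bases of dimension $4n$. For the group of strict
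contactomorphisms, see Casals and Sp\'a\v cil \cite{CS} and the later proof in
\cite{MR}. All these arguments need the homotopies to preserve a metric or a
one-form. We know of no valid earlier proof of the statement for $\Diff(\Mp)$.
It implies the statements for both smaller groups.

Our method is as follows. If the $k$-th power of the loop is contractible, a
certain circle bundle over $M\times S^2$ is diffeomorphic to $\Mp\times S^2$. Its
disk bundle can then be capped off with $\Mp\times D^3$. The result is a closed
$8$-manifold with a $p$-fold cover branched along $M\times S^2$. The Betti numbers
of both manifolds are bounded independently of $k$, but a combination of their
signatures grows linearly in $k$.

The signature formula for branched covers is due to Hirzebruch \cite{H}; we
include a proof of the case we need. Using the failure of the signature to
multiply under covers to distinguish odd dimensional manifolds is the idea of the
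Atiyah-Singer $\rho$-invariant \cite[\S7]{AS}. It is applied to circle bundles
over $S^2\times S^2$ in \cite{O}. What we add is the application of this idea to
the bundle over $S^2$ clutched by the fiber rotation. For other approaches to
diffeomorphisms of lens spaces, which are the bundles over $\CP^2$, see \cite{HJ}
(surgery) and \cite{I} (higher torsion). That special case may be familiar to
experts in those methods.

\medskip

In \S2, we prove the signature formula. In \S3.1, we construct the branched cover
and prove the main result (Thm.~\ref{main} and Cor.~\ref{kahler}). The proof is
complete at that point. In \S3.2, we treat the remaining values of $p$ for
K\"ahler surfaces (Thm.~\ref{sharp}), and \S3.3 contains examples.

\medskip

\noindent{\it Notation:} Manifolds are smooth and connected. $\Diff$ has the
$C^\infty$ topology and is based at the identity. For a Hermitian line bundle $E$,
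we write $D(E)$ and $S(E)$ for the unit disk and circle bundles, and $E^p$ for the
$p$-th tensor power. Over an oriented base, $D(E)$ is oriented by the base and the
complex orientation of the fibers. Cohomology has real coefficients unless stated
otherwise.

\section{{\bf Signatures of Branched Covers}}

We recall the signature theorem \cite[\S19]{MS}. A real vector bundle $V$ has a
natural rational characteristic class $\calL(V)=1+\frac13p_1(V)+\cdots$. It
satisfies $\calL(V\oplus V')=\calL(V)\calL(V')$, and it equals $y/\tanh y$ for a
complex line bundle with first Chern class $y$. For a closed oriented manifold $X$
of dimension divisible by four,
\[
\sigma(X)=\int_X\calL(TX).
\]

For an integer $p\geq1$, define the power series
\begin{equation}\label{phi}
\phi_p(t)=p\coth pt-\coth t=\frac{p^2-1}{3}\,t-\frac{p^4-1}{45}\,t^3+\cdots.
\end{equation}

\begin{lem}[Hirzebruch]\label{branched}
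Let $E$ be a Hermitian line bundle over a closed oriented manifold $B$ of dimension
$4m-2$, and set $x=c_1(E)$. Let $\tX\supset D(E)$ and $X\supset D(E^p)$ be closed
oriented $4m$-manifolds, with orientations extending those of the disk bundles.
Let $f:\tX\to X$ be a smooth map of degree $p$ which equals $v\mapsto v^{\otimes p}$
on $D(E)$ and is a local diffeomorphism off the zero section $B$. Then
\[
p\,\sigma(X)-\sigma(\tX)=\int_B\calL(TB)\,\phi_p(x).
\]
\end{lem}

\begin{proof}
The pullback of $E$ to $D(E)$ has the tautological section $s(v)=v$, which
trivializes it over $S(E)$. Extending by the trivial bundle gives a line bundle
$N\to\tX$ with a section $s$ that vanishes exactly along $B$, transversally. Thus
$y=c_1(N)$ is Poincar\'e dual to $B$, and $y|_B=x$. We claim that as real vector
bundles,
\begin{equation}\label{stable}
T\tX\oplus N^p\simeq f^*TX\oplus N.
\end{equation}

Off $B$, the map $df\oplus s^{1-p}$ is such an isomorphism. Over $D(E)$, a connection
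on $E$ and the induced connection on $E^p$ give splittings $T\tX=V\oplus N$ and
$f^*TX=V\oplus N^p$, where $V$ is the pullback of $TB$. Since $v\mapsto v^{\otimes p}$
takes horizontal curves to horizontal curves, $df={\rm Id}_V\oplus p\,s^{p-1}$. So on
$D(E)\setminus B$, our isomorphism is the sum of ${\rm Id}_V$ and the map
$N\oplus N^p\to N^p\oplus N$ whose matrix in the frames $(s,s^p)$ and $(s^p,s)$ is
$\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$.
The map which interchanges the two summands has matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
in these frames, and it is an isomorphism on all of $D(E)$. As $GL(2,\C)$ is
connected, we can pass from the first matrix to the second as $|v|$ decreases
from $1$ to $\frac12$, and use the interchange for $|v|\leq\frac12$. This proves
(\ref{stable}).

By (\ref{stable}), $f^*\calL(TX)=\calL(T\tX)\cdot p\tanh y/\tanh py$. The signature
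theorem now gives
\[
p\,\sigma(X)-\sigma(\tX)
=\int_{\tX}\calL(T\tX)\left(\frac{p\tanh y}{\tanh py}-1\right)
=\int_{\tX}y\cdot\calL(T\tX)\,\frac{\tanh y}{y}\,\phi_p(y).
\]
The factor $y$ turns this into an integral over $B$, where $y$ restricts to $x$ and
$\calL(T\tX)$ restricts to $\calL(TB)\,x/\tanh x$.
\end{proof}

\section{{\bf Diffeomorphism Groups of Circle Bundles}}

Let $M$ be a closed oriented $4$-manifold, let $w\in H^2(M;\Z)$, and let $L$ be a
Hermitian line bundle with $c_1(L)=w$. For $p\in\Z$, set $\Mp=S(L^p)$. The
{\it fiber rotation} is the loop
\[
a_p:S^1\to\Diff(\Mp),\qquad a_p(z)(v)=zv.
\]
The $k$-th power of $[a_p]\in\pi_1(\Diff(\Mp))$ is represented by
$z\mapsto a_p(z^k)$.

\subsection{The main result}

\begin{thm}\label{main}
If $|p|\geq2$ and $(p^2+1)\int_Mw^2\neq5\,\sigma(M)$, then $[a_p]$ has infinite
order in $\pi_1(\Diff(\Mp))$.
\end{thm}

\begin{proof}
Replacing $L$ by its dual if necessary, we may take $p\geq2$. Suppose that
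$[a_p]^k=1$ for some $k\geq1$.

\medskip

\noindent{\it Step 1: A branched cover.}
Let $H\to S^2$ be a Hermitian line bundle whose Chern class $u$ has integral $1$.
On $B=M\times S^2$, let $E=L\otimes H^k$, with both factors pulled back to $B$. Then
$x=c_1(E)=w+ku$.

Trivializing $H$ over the two hemispheres shows that $S(E^p)\to S^2$ is the bundle
with fiber $\Mp$ and clutching function $z\mapsto a_p(z^{pk})$. This loop is
null-homotopic, and by smooth approximation it is smoothly null-homotopic. Hence
there is a diffeomorphism $S(E^p)\cong\Mp\times S^2$ over $S^2$. We use it to form
the closed $8$-manifold
\[
X=D(E^p)\cup(\Mp\times D^3).
\]

The map $v\mapsto v^{\otimes p}$ is a $p$-sheeted covering
$S(E)\to S(E^p)\cong\Mp\times S^2$. Over one point of $S^2$, it restricts to a
covering $\Mo\to\Mp$. Since $S^2$ is simply connected, the whole covering is
isomorphic to the product $\Mo\times S^2\to\Mp\times S^2$, and so it extends over
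$\Mp\times D^3$. This gives
\[
\tX=D(E)\cup(\Mo\times D^3)
\]
and a map $f:\tX\to X$ which equals $v\mapsto v^{\otimes p}$ on $D(E)$ and is a
$p$-sheeted covering off $B$. Off $B$, we give $\tX$ the smooth structure pulled back
from $X$; on $D(E)\setminus B$ this is the usual one. The caps are orientable with
connected boundary, so the orientations of the disk bundles extend to $X$ and $\tX$.
Thus Lemma~\ref{branched} applies to $f$.

\medskip

\noindent{\it Step 2: The signatures grow with $k$.}
Since $TS^2$ is stably trivial, $\calL(TB)=1+\frac13p_1(M)$. Also,
\[
\int_B\tfrac13p_1(M)\,x=k\,\sigma(M),\qquad \int_Bx^3=3k\int_Mw^2.
\]
By Lemma~\ref{branched} and (\ref{phi}),
\begin{equation}\label{growth}
p\,\sigma(X)-\sigma(\tX)
=k\cdot\frac{p^2-1}{15}\left(5\,\sigma(M)-(p^2+1)\int_Mw^2\right).
\end{equation}
By hypothesis, the coefficient of $k$ is nonzero.

\medskip

\noindent{\it Step 3: The signatures are bounded.}
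The complement $X\setminus B$ deformation retracts onto $\Mp\times D^3$, and
$H^4(X,X\setminus B)\simeq H^2(B)$ by the Thom isomorphism. The exact sequence of the
pair, and the same argument for $\tX$, give
\begin{align*}
|\sigma(X)|&\leq b_4(X)\leq b_2(B)+b_4(\Mp),\\
|\sigma(\tX)|&\leq b_4(\tX)\leq b_2(B)+b_4(\Mo).
\end{align*}
These bounds do not depend on $k$. Since $k$ can be replaced by any positive multiple
of itself, they contradict (\ref{growth}).
\end{proof}

We obtain \cite[Thm.~3.10]{MRT} as originally stated, with an explicit range of $p$.

\begin{cor}\label{kahler}
Let $M$ be a compact K\"ahler surface, and let $w\in H^2(M;\Z)$ represent its K\"ahler
class $[\omega]$. If $|p|\geq2$ and $p^2\geq5\,\sigma(M)$, then $[a_p]$ has infinite
order in $\pi_1(\Diff(\Mp))$. It therefore has infinite order in
$\pi_1(\Isom(\Mp,\bar g))$ for every rotation invariant metric $\bar g$.
\end{cor}

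\begin{proof}
The integer $\int_Mw^2=\int_M\omega^2$ is positive, so
$(p^2+1)\int_Mw^2>p^2\geq5\,\sigma(M)$, and Thm.~\ref{main} applies. A null-homotopy
through isometries is a null-homotopy through diffeomorphisms.
\end{proof}

\begin{rem}
(i) The only property of the topology on $\Diff(\Mp)$ used above is that
null-homotopies can be smoothed. Thus the results also hold for the groups of $C^r$
diffeomorphisms, $r\geq1$.

(ii) The proof is unchanged for $\dim M=4n$, except that Step 3 takes place in degree
$2n+2$ and the right hand side of (\ref{growth}) becomes
$k\int_M\calL(TM)\,\phi_p'(w)$. This integral is a polynomial in $p$. Its coefficient
of $p^{2n+2}$ is $(2n+1)\,c\int_Mw^{2n}$, where $c$ is the coefficient of $t^{2n+1}$
in $\coth t$, a nonzero multiple of a nonzero Bernoulli number. So if $w^{2n}\neq0$,
then $[a_p]$ has infinite order for $|p|\gg0$. In particular, the main theorem of
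\cite{EMR} holds with diffeomorphisms in place of isometries.

(iii) If only the isometry statement of \cite{MRTc} is wanted, there is an even shorter
argument, in the spirit of \cite{CS,MR}. The metric there is $\bar g=g+\eta\otimes\eta$,
where $\eta$ is a connection form with $d\eta=\lambda p\,\omega$ for a fixed constant
$\lambda\neq0$. For the unit vertical field $\xi$ and horizontal $Y$, O'Neill's formulas
\cite[9.36]{B} give $\Ric(\xi,\xi)=\lambda^2p^2$, $\Ric(\xi,Y)=0$, and
\[
\Ric(Y,Y)=\Ric_M(Y,Y)-\tfrac12\lambda^2p^2|Y|^2.
\]
For $|p|\gg0$, $\xi$ spans the only positive eigenspace of $\Ric$. So the identity
component $G$ of the isometry group preserves $\xi$, and the rotations form a central
circle in the compact Lie group $G$. In a faithful unitary representation of $G$, take a
weight space of this circle with nonzero weight. It is $G$-invariant, and the determinant
on it is a map $G\to S^1$ of nonzero degree on $a_p$.
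\end{rem}

\subsection{Small multiples of a K\"ahler class}

We now determine exactly when the order is finite. The first ingredient is the standard
flux argument, which looks at the effect of the action on cohomology.

\begin{prop}\label{flux}
If $p\neq0$, $\int_Mw^2\neq0$ and $b_2(M)\geq2$, then $[a_p]$ has infinite order.
\end{prop}

\begin{proof}
Choose a closed two-form $\alpha$ on $M$ with $[\alpha]\neq0$ and $[\alpha]\cup w=0$. Then
$[\alpha]\notin\R w$, so by the Gysin sequence $\alpha$ is not exact on $\Mp$. Let $\eta$
be a connection form on $\Mp$ with integral $1$ over the fibers. The form $d\eta$ comes
from $M$ and represents $\pm pw$, so $d\eta\wedge\alpha=d\beta$ for a three-form $\beta$
on $M$. Hence $\gamma=\eta\wedge\alpha-\beta$ is closed on $\Mp$.

For $A_k:\R/\Z\times\Mp\to\Mp$, $A_k(t,v)=e^{2\pi ikt}v$, we have
\[
A_k^*\gamma-A_0^*\gamma=k\,dt\wedge\alpha.
\]
If $[a_p]^k=1$, then $A_k$ is homotopic to $A_0$, so $k\,dt\wedge\alpha$ is exact. By the
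K\"unneth formula, $k=0$.
\end{proof}

The second ingredient is needed only for $|p|\leq2$. By Yau's theorem \cite{Y} and the
classification of surfaces \cite[Ch.~V, \S1]{BHPV}, a compact K\"ahler surface with $b_1=0$
and $b_2=1$ is either $\CP^2$ or has the unit ball of $\C^2$ as its universal cover.

\begin{thm}\label{sharp}
Let $M$ be a compact K\"ahler surface, let $w\in H^2(M;\Z)$ represent its K\"ahler class,
and let $p\in\Z$. Then $[a_p]$ has finite order in $\pi_1(\Diff(\Mp))$ if and only if
$M\cong\CP^2$ and $pw$ is $\pm1$ or $\pm2$ times the hyperplane class. In particular, the
order is infinite whenever $|p|\geq3$.
\end{thm}

\begin{proof}
Evaluation at a point of $\Mp$ takes $[a_p]$ to the class of a fiber in $\pi_1(\Mp)$. This
class has infinite order if $p=0$ or if $\pi_2(M)=0$. By this and Prop.~\ref{flux}, we may
assume that $p\neq0$, $\pi_2(M)\neq0$ and $b_2(M)=1$. Then $\sigma(M)=1$, so
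Cor.~\ref{kahler} already settles $|p|\geq3$.

A nonzero holomorphic one-form $\theta$ would give a class $[i\theta\wedge\bar\theta]$ of
square zero which pairs positively with $[\omega]$. This is impossible when $b_2(M)=1$.
Thus $b_1(M)=0$, and since $\pi_2(M)\neq0$, we get $M\cong\CP^2$.

Write $pw=dh$, where $h$ is the hyperplane class and $d\neq0$. For $|d|\geq3$, apply
Thm.~\ref{main} with $(h,d)$ in place of $(w,p)$. For $|d|=1$, resp.\ $|d|=2$, the total
space is $S^5$, resp.\ $\RP^5$, and the fiber rotation is a loop in $SO(6)$, resp.\
$SO(6)/\{\pm I\}$. Both groups have finite fundamental group.
\end{proof}

\subsection{Examples}

\begin{exm}
The surfaces $T^4$ and $\CP^1\times\CP^1$ and the projective K3 surfaces have $b_2\geq2$.
Over them, $[a_p]$ has infinite order for every integral K\"ahler class and every $p$. The
bundle over $\CP^1\times\CP^1$ with Euler class $(1,1)$ is $S^2\times S^3$, so
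$\pi_1(\Diff(S^2\times S^3))$ is infinite. These statements appear in \cite[\S3.3]{MRT}, and
were also restricted to isometry groups in \cite{MRTc}.
\end{exm}

\begin{exm}
For $M=\CP^2$, $w=h$ and $p\geq1$, $\Mp$ is the lens space $S^5/\Z_p$. The coefficient of
$k$ in (\ref{growth}) is
\[
-\frac{(p^2-1)(p^2-4)}{15}.
\]
It vanishes exactly at $p=1,2$, the two values for which $[a_p]$ has finite order. This
checks the constants in (\ref{growth}), and shows that the range $|p|\geq3$ in
Thm.~\ref{sharp} cannot be enlarged. The original claim in \cite[Prop.~3.14(i)]{MRT}, that
the order in $\pi_1(\Diff(\Mp))$ is infinite for all $p\neq\pm1$, is therefore true except at
$p=\pm2$.
\end{exm}

\end{document}
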